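\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\salg}{\sigma\text{-}\mathrm{alg}_G}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\rh}{h^{\mathrm{Rok}}_G}
\newcommand{\ks}{h^{\mathrm{KS}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\given}{\mathbin{|}}

\begin{document}

\title[Generating partitions independent along infinite sets]{Generating partitions with independent translates along infinite sets}
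\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that a free ergodic action of a countably infinite group $G$ with Rokhlin entropy below $\sH(p)$ has, for each finite $T \subseteq G$, a generating partition with distribution $p$ whose $T$-translates are almost independent. We obtain exact independence along infinite sets. If $G$ is non-amenable and the action has a Bernoulli direct factor, then every set which is not thick can be used, whereas a thick set forces the action to be Bernoulli. If $G$ is amenable, we find the sharp entropy threshold for every set $T$. Finally, for every $G$, every such action of positive entropy, and every finite $p$, we construct a generating partition all of whose translates are pairwise independent. When $G$ is non-amenable, this partition also satisfies Seward's inequality for all finite $T$ at once.
\end{abstract}
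\maketitle

\section{Introduction}

Consider a countably infinite group $G$ and a measure-preserving action $G \acts (X, \mu)$ on a standard probability space. A countable Borel partition $\alpha$ of $X$ determines a $G$-invariant $\sigma$-algebra $\salg(\alpha)$, and it is called \emph{generating} when this is all of $\Borel(X)$ modulo null sets. For an ergodic action, the \emph{Rokhlin entropy} $\rh(X, \mu)$ is the infimum of the Shannon entropies $\sH(\alpha)$ of generating partitions \cite{S1}. Given a finite set $T \subseteq G$, put $\alpha^T = \bigvee_{t \in T} t \cdot \alpha$. Given any set $T \subseteq G$, call $\alpha$ \emph{independent along $T$} if the partitions $t \cdot \alpha$, $t \in T$, are mutually independent. Throughout, $p = (p_i)_{i \in A}$ is a finite or countable probability vector with positive entries and $0 < \sH(p) < \infty$.

Our starting point is the following theorem, which combines a generalization of Krieger's finite generator theorem \cite{S1} with the weak containment theorem of Ab\'ert and Weiss \cite{AW}.

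\begin{thm}[Seward {\cite[Theorem 1.9]{S2}}] \label{intro:seward}
Let $G \acts (X, \mu)$ be free and ergodic with $\rh(X, \mu) < \sH(p)$. Given a finite set $T \subseteq G$ and $\epsilon > 0$, some generating partition $\alpha$ with distribution $p$ satisfies
\begin{equation} \label{eqn:seward}
\frac{1}{|T|} \cdot \sH(\alpha^T) > \sH(\alpha) - \epsilon.
\end{equation}
\end{thm}

For $G = \Z$, the problem of finding a partition with a given finite-dimensional marginal was studied by Grillenberger and Krengel \cite{GK}, Kieffer \cite{K}, and Alpern and Prasad \cite{AP}. Like Theorem \ref{intro:seward}, these results control one finite window, fixed before the partition is chosen. We ask instead how much independence a single generating partition can have across the whole group.

There is one evident obstruction. For finite $K \subseteq G$, call $T \subseteq G$ \emph{$K$-free} if it contains no left translate of $K$. The set $T$ is \emph{thick} if it is not $K$-free for any finite $K$. A partition which is independent along a thick set is independent along $G$. If it is also generating and has distribution $p$, then the action is isomorphic to the Bernoulli shift $(A^G, p^G)$.

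In Section \ref{sec:nonamen} we show that over non-amenable groups nothing else gets in the way, provided that the action has a \emph{Bernoulli direct factor}. By this we mean that it is isomorphic to the product of some action with a non-trivial Bernoulli shift, whose base entropy may be arbitrarily small.

\begin{thm} \label{intro:nonamen}
Let $G$ be non-amenable, and let $G \acts (X, \mu)$ be a free ergodic action which has a Bernoulli direct factor and satisfies $\rh(X, \mu) < \sH(p)$. For every finite $K \subseteq G$ there is a generating partition with distribution $p$ which is independent along every $K$-free subset of $G$.
\end{thm}

Taking $|K| > k$ gives a generating partition any $k$ of whose translates are independent. If $G$ is finitely generated, take for $K$ a generating set containing the identity. The resulting generating partition is then independent along every proper subgroup of $G$, including those of finite index. The range of sets in the theorem cannot be enlarged:

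\begin{cor} \label{intro:thick}
In the setting of Theorem \ref{intro:nonamen}, suppose that $(X, \mu)$ is not isomorphic to $(A^G, p^G)$, and let $T \subseteq G$. There is a generating partition with distribution $p$ which is independent along $T$ if and only if $T$ is not thick.
\end{cor}

The added assumption is automatic for sofic $G$, since then $\rh(A^G, p^G) = \sH(p)$; see \cite{S2}. Theorem \ref{intro:nonamen} does not require positive entropy. This is relevant because, by \cite[Corollary 1.13]{S2}, the counterexample to direct finiteness announced in \cite{OAI} yields groups all of whose free ergodic actions have Rokhlin entropy zero.

Over amenable groups, independence along a large set costs entropy. For a non-empty family $\cT$ of non-empty subsets of $G$, define
$$\theta(\cT, p) = \inf \big\{ \ks(\nu) : \nu_T = p^T \text{ for all } T \in \cT \big\}.$$
Here $\nu$ ranges over the invariant probability measures on $A^G$, $\nu_T$ is the marginal on $A^T$, and $\ks$ is Kolmogorov--Sinai entropy. We prove in Section \ref{sec:amen} that this cost is the same for all actions.

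\begin{thm} \label{intro:amen}
Let $G$ be amenable and let $G \acts (X, \mu)$ be free and ergodic. If $\theta(\cT, p) < \rh(X, \mu) < \sH(p)$, then there is a generating partition with distribution $p$ which is independent along every $T \in \cT$. If $\rh(X, \mu) < \theta(\cT, p)$, then there is none.
\end{thm}

For finite $p$, the threshold vanishes exactly when the members of $\cT$ have Banach density zero uniformly (Proposition \ref{prop:density}). For instance, given $k$, every ergodic automorphism with entropy in $(0, \log 2)$ has a generator consisting of two sets of equal measure which is $k$-wise independent and is independent along the primes.

Every free ergodic action of an amenable group with positive entropy has a Bernoulli direct factor \cite{Au}, but this fails for some non-amenable groups \cite{ABS}. In Section \ref{sec:pair} we use a different method which needs only positive entropy.

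\begin{thm} \label{intro:pair}
Let $G$ be any countably infinite group, let $p$ be finite, and let $G \acts (X, \mu)$ be free and ergodic with $0 < \rh(X, \mu) < \sH(p)$. Then there is a generating partition $\alpha$ with distribution $p$ such that $g \cdot \alpha$ is independent of $\alpha$ for every $g \neq 1_G$. If $G$ is non-amenable and $\epsilon > 0$, then $\alpha$ can also be made to satisfy \eqref{eqn:seward} for all non-empty finite $T \subseteq G$ simultaneously.
\end{thm}

The last assertion is false for amenable groups, where the left side of \eqref{eqn:seward} tends to the entropy of the action along a F{\o}lner sequence. Also, some hypothesis beyond those of Theorem \ref{intro:seward} is needed in all of these results. For a translation action on a compact group, the translates of a set are precompact in $L^2$, so infinitely many translates of a non-trivial partition are never pairwise independent.

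Two points remain unsettled. We do not know whether positive entropy can replace the Bernoulli direct factor in Theorem \ref{intro:nonamen}, and Theorem \ref{intro:amen} says nothing about actions whose entropy equals the threshold.

The constructions rest on a simple form of secret sharing, familiar from the wire-tap channel \cite{OzW}. A bit which is stored as the parity of otherwise random bits is invisible to anyone who misses one of them. We store information in this way on translates of $K$, and we locate these translates by a marker and filler scheme in the spirit of Keane and Smorodinsky \cite{KS}.

\section{Preliminaries} \label{sec:prelim}

Logarithms are natural and null sets are ignored. It is convenient to write $xg = g^{-1} \cdot x$, which is a right action. For a function $a$ on $X$ and $T \subseteq G$, set $a_T(x) = (a(xt))_{t \in T}$. We call $a_G$ the \emph{name} of $a$, and write $\salg(a)$ for the $\sigma$-algebra it generates. A function defined on part of $X$ is extended to the rest by a blank symbol. We identify partitions with countably valued functions. Thus, for non-empty $T$, a function $a : X \to A$ has distribution $p$ and is independent along $T$ exactly when $a_T$ has law $p^T$.

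A function is \emph{Bernoulli with law $\lambda$} if its name has law $\lambda^G$. It is \emph{Bernoulli over} an invariant $\sigma$-algebra $\cF$ if moreover its name is independent of $\cF$. The relative Rokhlin entropy $\rh(X, \mu \given \cF)$ of an ergodic action is the infimum of $\sH(\alpha \given \cF)$ over the partitions with $\salg(\alpha) \vee \cF = \Borel(X)$.

The next three theorems collect the results which we quote.

\begin{thm}[Seward] \label{thm:rok}
Let $G \acts (X, \mu)$ be free and ergodic, let $\cF$ be an invariant $\sigma$-algebra, let $\xi$ be a countable partition, and let $\lambda$ be a probability vector.
\begin{enumerate}
\item[\rm (i)] \cite[Corollary 2.5]{S2} We have $\rh(X, \mu \given \cF) \leq \sH(\xi \given \cF) + \rh(X, \mu \given \cF \vee \salg(\xi))$.
\item[\rm (ii)] \cite[Lemma 5.5]{S2} If $E \in \cF$ and $\sH(\xi \given \cF) < \mu(E) \sH(\lambda)$, then $\xi \subseteq \cF \vee \salg(\zeta)$ for some function $\zeta$ on $E$ whose normalized distribution is $\lambda$.
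\item[\rm (iii)] \cite{S3} If $\sH(\lambda) < \rh(X, \mu \given \cF)$, then some function with law $\lambda$ is Bernoulli over $\cF$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:bern}
Let $G$ be countably infinite.
\begin{enumerate}
\item[\rm (i)] \cite{S4} Bernoulli shifts over $G$ with equal base entropy are isomorphic.
\item[\rm (ii)] \cite{B19} If $G$ is non-amenable, then every non-trivial Bernoulli shift over $G$ factors onto every Bernoulli shift over $G$.
\end{enumerate}
\end{thm}

We write $B(t)$ for the Bernoulli shift with base entropy $t$.

\begin{thm} \label{thm:amenfacts}
Let $G$ be amenable and let $G \acts (X, \mu)$ be free and ergodic.
\begin{enumerate}
\item[\rm (i)] \cite{S1, AS} Its absolute and relative Rokhlin entropies equal the corresponding Kolmogorov--Sinai entropies.
\item[\rm (ii)] \cite{OW} Its orbit equivalence relation is hyperfinite. If it is a factor of a Bernoulli shift, then it is isomorphic to a Bernoulli shift.
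\item[\rm (iii)] \cite{Au} For every $\epsilon > 0$, it is isomorphic to the product of a Bernoulli shift and an action of Kolmogorov--Sinai entropy less than $\epsilon$.
\end{enumerate}
\end{thm}

Let $x \mapsto \lambda_x$ be an $\cF$-measurable family of probability vectors which takes countably many values. A function $b$ is a \emph{$\lambda$-field over $\cF$} if, conditionally on $\cF$, the values $b(xg)$, $g \in G$, are independent with laws $\lambda_{xg}$. If $\lambda_x$ is trivial outside $E \in \cF$, we speak of a field \emph{on $E$}. For a family defined on an action $Y$, let $Y(\lambda)$ be the extension of $Y$ generated by a $\lambda$-field over $\Borel(Y)$. The following lemma applies Ornstein's theorem fiberwise, a device used in \cite{B12, S4}.

\begin{lem} \label{lem:field}
Let $G \acts (Y, \mu)$ be free and ergodic and suppose that $t = \int \sH(\lambda_y) \, d\mu(y)$ is finite. Then $Y(\lambda)$ and $Y \times B(t)$ are isomorphic as extensions of $Y$.
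\end{lem}

\begin{proof}
First consider a field on a non-null set $E$ whose law is constant and has entropy $s$. There is an aperiodic Borel bijection of $E$ whose orbits lie in $G$-orbits \cite[Lemma 3.25]{JKL}. Any isomorphism of Bernoulli shifts over $\Z$ can be applied to the labels along each of these orbits. So, by \cite{O}, the extension depends up to isomorphism only on $E$ and $s$. Denote it by $[E, s]$.

The relatively independent product of $[E, s]$ and $[E, s']$ is $[E, s + s']$. For disjoint $E$ and $E'$, that of $[E, s]$ and $[E', s]$ is $[E \cup E', s]$. If $\mu(E) = \mu(E')$, then by ergodicity some bijection from $E$ to $E'$ preserves $G$-orbits, and moving the labels along it shows $[E, s] \cong [E', s]$. These three facts give $[E, s] \cong [Y, s \mu(E)]$ whenever $\mu(E)$ is a power of $1/2$.

Now split $Y$ into countably many such sets, on each of which $\lambda$ is constant. Then $Y(\lambda)$ is a relatively independent product of extensions $[Y, t_i]$ with $\sum_i t_i = t$, and this product is $[Y, t] = Y \times B(t)$.
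\end{proof}

In particular, suppose that $\cF$ defines a free ergodic factor and $b$ is a $\lambda$-field over $\cF$. If $\lambda'$ has the same finite mean entropy as $\lambda$, then there is a $\lambda'$-field $b'$ over $\cF$ with $\cF \vee \salg(b') = \cF \vee \salg(b)$. We call $b'$ a \emph{recoding} of $b$ over $\cF$.

\section{Markers and frames} \label{sec:frame}

The purpose of this section is to prescribe a small part of a partition in such a way that the prescribed part can be recognized however the rest is chosen. Fix two letters $0, 1 \in A$ with $p_0 \leq p_1$.

\begin{lem} \label{lem:marker}
For every $\epsilon > 0$ there is a set $Q \subseteq A^G$, depending on finitely many coordinates, with $p^G(Q) < \epsilon$ and with the following properties. Write $Q(u) = \{g : ug \in Q\}$, and set $z(u) = u(1_G)$ for $u \in Q$ and $z(u) = *$ otherwise.
\begin{enumerate}
\item[\rm (i)] If $u' \in A^G$ agrees with $u$ on $Q(u)$, then $Q(u') = Q(u)$.
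\item[\rm (ii)] The factor of $(A^G, p^G)$ generated by $z$ is free.
\item[\rm (iii)] Given $z_G(u)$, the letters $u(g)$, $g \notin Q(u)$, are independent with law $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\epsilon < 1$, and put $q = \min(p_1, 1 - p_1)$ and $\delta = \epsilon / 3$. Choose a finite set $F \ni 1_G$ with $|F| (1 - \delta q)^{|F|} < \delta$. Say that $u$ \emph{matches} at $1_G$ if $u(1_G) = 1$, and that it matches at $s \in F \setminus \{1_G\}$ if $u(s) \neq 1$. Let $M$ be the set of $u$ which match at all $s \in F$.

The factor generated by $1_M$ is free. Indeed, fix $g \neq 1_G$. For $h \in G$, the event that $uh \in M$ and $ugh \notin M$ depends only on the positions of the letter $1$ in $hF \cup ghF$. It occurs when $h$ is the only such position, so it has probability at least $q^{2|F|}$. Infinitely many of these events are independent, so almost surely $u$ and $ug$ have different $1_M$-names.

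Consequently there is a finite $W \subseteq G$ such that the coloring $\chi = (1_M)_W$ gives distinct colors to the points $us$, $s \in F$, outside a set of $u$ of measure less than $\delta / |F|$. For a union $D$ of color classes, define
$$N = \{u : u \text{ matches at every } s \in F \text{ with } us \in D\}, \qquad Q = D \cup NF.$$
Choose $D$ at random, including each color independently with probability $\delta$. Mismatches at the different $s \in F$ are independent and have probability at least $q$. So the expected measure of $N$ is at most $(1 - \delta q)^{|F|} + \delta / |F|$, and that of $Q$ is less than $3 \delta$. Fix $D$ with $p^G(Q) < \epsilon$.

Suppose that $u'$ agrees with $u$ on $Q(u)$, and let $h \in G$. If $uh \in N$, then $u$ and $u'$ agree on $hF$. If $uh \notin N$, then $uh$ has a mismatch at some $s$ with $hs \in Q(u)$, and $u'h$ has the same mismatch. In both cases $uh \in M$ if and only if $u'h \in M$. Hence $u$ and $u'$ have the same $1_M$-name, and so the same $1_D$-name. Membership in $N$ involves only the $1_D$-name and the letters at points of $D$, so they also have the same $1_N$-name. This proves (i). It also shows that $M \in \salg(z)$, which gives (ii).

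For (iii), let $\tilde{u}$ be an independent copy of $u$ and let $V \subseteq G$ be finite. Exchange the letters of $u$ and $\tilde{u}$ on $V \setminus Q(u)$. By (i), this changes neither $Q(u)$ nor $z_G(u)$. On each set where $V \setminus Q(u)$ is constant it is a permutation of coordinates preserving that set, so it preserves the measure. Thus, given $z_G(u)$, the restrictions of $u$ and $\tilde{u}$ to $V \setminus Q(u)$ have the same law.
\end{proof}

Next we create translates of $K$ which carry fair bits, even though $p$ may be biased.

\begin{prop} \label{prop:frame}
Let $K \subseteq G$ be finite with $|K| \geq 2$, and let $\epsilon > 0$. There are a Bernoulli shift $(\Omega, \bP)$, a function $f : \Omega \to A \cup \{*\}$ generating a free factor, and sets $R, C \in \salg(f)$ with the following properties.
\begin{enumerate}
\item[\rm (i)] The set $f^{-1}(*)$ is the disjoint union of $R$ and the sets $Ck$, $k \in K$. Moreover $\bP(C) > 0$, $\bP(R) > 1 - \epsilon$, and $R$ depends on finitely many coordinates.
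\item[\rm (ii)] There is a single Borel map which recovers $f_G(x)$ from any configuration obtained by replacing the stars in $f_G(x)$ with letters.
\item[\rm (iii)] Suppose that the stars are replaced independently, with law $p$ on $R$ and with the uniform law on $\{0, 1\}$ on $CK$. Then the resulting configuration has law $p^T$ on every $K$-free set $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a probability measure on $A^K \times A^K$. Put $\kappa = p_0^{|K|}$. For $v \in \{0, 1\}^K$ let $\mathrm{sgn}(v) = (-1)^{\sum_k v(k)}$ and $s(v) = \kappa - \kappa^2 / p^K(v)$. For all other $v \in A^K$ let $\mathrm{sgn}(v) = 0$ and $s(v) = \kappa$. Define
$$\rho(v, w) = p^K(v) \cdot \big( p^K(w) - s(v) \, \mathrm{sgn}(w) \big).$$
This is non-negative, because $0 \leq s(v) \leq \kappa \leq p^K(w)$ for $w \in \{0, 1\}^K$. The sum of $\mathrm{sgn}(w)$ over any one coordinate vanishes. So $\rho$ is a probability measure, and if one coordinate of $w$ is omitted, then all remaining coordinates of $(v, w)$ are independent with law $p$. Also $\rho(v, 0^K)$ equals $\kappa^2$ for $v \in \{0, 1\}^K$ and vanishes otherwise. So, given $w = 0^K$, the word $v$ is uniform on $\{0, 1\}^K$.

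Take $Q$ and $z$ from Lemma \ref{lem:marker} with $p^G(Q) < \min(\epsilon / 2, 1 / (2|K|))$. Pick $g_0 \in G$ with $K \cap g_0 K = \varnothing$ and set $P = K \cup g_0 K$. The set of $u$ with $uP \cap Q = \varnothing$ has positive measure. Let $C^*$ be the level set of $z_W$ through a typical such $u$, where $W \supseteq P$ is finite. It has positive measure, and $C^* P$ misses $Q$. The factor generated by $z$ is free, hence non-atomic. So for large $W$ the sets $C^* g$, $g \in P$, are disjoint and have total measure less than $\epsilon / 2$.

Let $\Omega$ have base $(A \times A^K \times A^K, p \times \rho)$. Regard $z$, $Q$, and $C^*$ as defined on $\Omega$, and write $(u(x), v(x), w(x))$ for the identity coordinate of $x$. Define $a : \Omega \to A$ by $a = u$ outside $C^* P$ and by
$$a(xk) = v(x)(k), \qquad a(x g_0 k) = w(x)(k) \qquad (x \in C^*, \ k \in K).$$
Put $C = \{x \in C^* : w(x) = 0^K\}$ and $R = \Omega \setminus (Q \cup C^* P)$. Let $f = *$ on $R \cup CK$ and $f = a$ elsewhere. Then (i) holds.

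A configuration as in (ii) retains the letters on $Q$, so it determines $z_G(x)$ by Lemma \ref{lem:marker}(i). From this we locate $R$ and $C^*$, read the words $w$ at the points of $C^*$, and so locate $C$. This proves (ii). Replacing every star with $0$, we also see that $z$, $R$, and $C$ are $\salg(f)$-measurable. In particular $f$ generates a free factor.

Let $T$ be $K$-free. Then $T$ omits a coordinate of each word $w$ which was inserted. By Lemma \ref{lem:marker}(iii) and the first property of $\rho$, the functions $a_T$ and $u_T$ have the same law given $z_G$. So $a_T$ has law $p^T$. By Lemma \ref{lem:marker}(iii) and the second property of $\rho$, the law of $a_G$ given $f_G$ is the one described in (iii).
\end{proof}

A \emph{frame} on an action $(X, \mu)$ is a function $f$ whose name has the same law as that of a function given by Proposition \ref{prop:frame}. It comes with sets $R, C \in \salg(f)$, and we call the sets $xK$, $x \in C$, its \emph{cells}. A \emph{filling} of $f$ is a function $a : X \to A$ which agrees with $f$ outside $R \cup CK$. By (ii), every filling satisfies $\salg(f) \subseteq \salg(a)$.

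Let $\cF \supseteq \salg(f)$ be invariant, and let $\zeta : C' \to \F_2$ be an $\cF$-measurable function on a set $C' \subseteq C$. A \emph{parity field} for $\zeta$ over $\cF$ is a field $c$ on $C'$ whose law at $x$ is uniform on $\{v \in \F_2^K : \sum_k v(k) = \zeta(x)\}$. One can be built from any uniform $\F_2^{|K|-1}$-valued function which is Bernoulli over $\cF$. A filling \emph{carries} $c$ if $a(xk) = c(x)(k)$ for all $x \in C'$ and $k \in K$. In that case $\zeta$ is obtained by summing over cells. On the other hand, a $K$-free set omits a point of each cell, so:
\begin{itemize}
\item[($\dagger$)] if $T$ is $K$-free, then conditionally on $\cF$ the letters $a(xt)$ with $t \in T$ and $xt \in C'K$ are independent fair bits.
\end{itemize}

\section{Independence along infinite sets: Non-amenable case} \label{sec:nonamen}

We prove Theorem \ref{intro:nonamen} under a hypothesis which is formally weaker. An approximation to a generating partition will be written on $R$ and concealed by adding independent noise. The source of that noise and the successive corrections to the approximation will be stored in the cells.

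\begin{thm} \label{thm:nonamen}
Let $G$ be non-amenable and let $G \acts (X, \mu)$ be free and ergodic with $\rh(X, \mu) < \sH(p)$. Suppose that $\Borel(X)$ is generated by invariant $\sigma$-algebras $\cA_0 \subseteq \cA_1 \subseteq \cdots$, and that for each $n$ some non-constant $\cA_{n+1}$-measurable function is Bernoulli over $\cA_n$. Then for every finite $K \subseteq G$ there is a generating partition with distribution $p$ which is independent along every $K$-free set.
\end{thm}

\begin{proof}
Enlarging $K$ strengthens the conclusion, so assume $|K| \geq 2$. The hypothesis passes to subsequences of $(\cA_n)$, and by Theorem \ref{thm:bern}(ii) the Bernoulli functions in it can be given any law. By the same theorem, after discarding the first term of the sequence, there is an $\cA_0$-measurable frame $f$ with $\mu(R) \sH(p) > \rh(X, \mu)$.

Put $\cF = \salg(f)$. Split $C$ into non-null sets $C_n \in \cF$, $n \geq 1$, and choose an integer $\ell$ and a set $E \in \cF$ with
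$$\mu(E) \cdot \ell \log 2 = \mu(R) \cdot \sH(p).$$
Theorem \ref{thm:rok}(ii) gives $\xi : E \to \F_2^\ell$ with $\cF \vee \salg(\xi) = \Borel(X)$. After passing to a subsequence of $(\cA_n)$, there are $\cA_n$-measurable functions $\xi_n : E \to \F_2^\ell$, $n \geq 0$, which converge to $\xi$ in measure so rapidly that
$$\sH(\xi_n - \xi_{n-1} \given \cF) < \tfrac{1}{2} \mu(C_n) \log 2 \qquad (n \geq 1).$$

Choose an $\cA_1$-measurable function $\beta$ which is Bernoulli over $\cA_0$ and satisfies $0 < \sH(\beta) < \frac{1}{2} \mu(C_1) \log 2$. By Theorem \ref{thm:bern}(ii) there is a $\salg(\beta)$-measurable Bernoulli function $\omega$ which is uniform on $\F_2^\ell$. Since $\xi_0$ is $\cA_0$-measurable, $b = \xi_0 + \omega$ is a uniform field on $E$ over $\cA_0$, and hence over $\cF$. Recode it over $\cF$ as a $p$-field $b'$ on $R$. Note that $b'$ is $\cA_1$-measurable.

For $n \geq 1$, apply Theorem \ref{thm:rok}(ii) within the factor $\cA_n$. This gives an $\cA_n$-measurable $\zeta_n : C_n \to \F_2$ such that $\xi_n - \xi_{n-1}$, and also $\beta$ when $n = 1$, is measurable with respect to $\cF \vee \salg(\zeta_n)$. Let $c_n$ be an $\cA_{n+1}$-measurable parity field for $\zeta_n$ over $\cA_n$. Let $a$ be the filling which equals $b'$ on $R$ and carries every $c_n$.

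The name of $a$ determines $f$, and therefore $b'$, $b$, and every $\zeta_n$. From $\zeta_1$ we recover $\beta$, then $\omega$, and then $\xi_0 = b - \omega$. From the $\zeta_n$ we recover every $\xi_n$, and thus $\xi$. So $a$ is generating.

Finally, let $T$ be finite and $K$-free, and condition on $\cF$. The letters $a(xt)$, $t \in T$, which lie in $R$ are independent with law $p$. Those which lie in $R \cup C_1 K \cup \cdots \cup C_{n-1} K$ are $\cA_n$-measurable. By ($\dagger$), those which lie in $C_n K$ are independent fair bits even given $\cA_n$. So by induction on $n$, the conditional law of $a_T$ is the one produced in Proposition \ref{prop:frame}(iii). Hence $a_T$ has law $p^T$. Singletons are $K$-free, so in particular $a$ has distribution $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:nonamen}]
By Theorem \ref{thm:bern}(i), a non-trivial Bernoulli shift is a product of infinitely many non-trivial Bernoulli shifts. So $X \cong Z \times B_1 \times B_2 \times \cdots$ for some action $Z$ and non-trivial Bernoulli shifts $B_n$. Apply Theorem \ref{thm:nonamen} with $\cA_n = \Borel(Z \times B_1 \times \cdots \times B_n)$.
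\end{proof}

\section{Independence along infinite sets: Amenable case} \label{sec:amen}

In this section $G$ is amenable. Let $\varphi$ be a non-negative, monotone, sub-additive, left-invariant function on the finite subsets of $G$. By the Ornstein--Weiss lemma \cite{OW}, $\varphi(F) / |F|$ tends to a limit $\bar{\varphi}$ as $F$ becomes more and more invariant under right translations. For $\varphi(F) = \sH(\nu_F)$ the limit is $\ks(\nu)$. The following consequence is standard.

\begin{lem} \label{lem:tile}
Let $G \acts (Y, \mu)$ be free and ergodic and let $\epsilon > 0$. There are a Borel set $D \subseteq Y$ and a Borel family of finite sets $F(y) \ni 1_G$, $y \in D$, such that the sets $y F(y)$ partition $Y$ and $\int_D \varphi(F(y)) \, d\mu(y) < \bar{\varphi} + \epsilon$.
\end{lem}

\begin{proof}
Write the orbit relation as an increasing union of finite Borel equivalence relations $\sim_n$, and put $F_n(y) = \{g : yg \sim_n y\}$. For fixed $g$, averaging over classes gives
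$$\int \frac{|F_n(y) g \setminus F_n(y)|}{|F_n(y)|} \, d\mu(y) = \mu \{y : yg \not\sim_n y\} \longrightarrow 0.$$
So the uniformly bounded functions $\varphi(F_n(y)) / |F_n(y)|$ tend to $\bar{\varphi}$ in measure. Their integrals equal $\int_{D_n} \varphi(F_n(y)) \, d\mu(y)$, where $D_n$ is a Borel transversal for $\sim_n$. Take $n$ large.
\end{proof}

Theorem \ref{thm:bern}(ii) is no longer available. Instead we build an action which has a generating partition of the required kind, and then adjust its entropy until it is isomorphic to the given action.

\begin{proof}[Proof of Theorem \ref{intro:amen}]
Put $h = \rh(X, \mu) = \ks(X)$. If a partition as in the theorem exists, then the law of its name shows that $\theta(\cT, p) \leq h$. This proves the second assertion.

Now assume $\theta(\cT, p) < h < \sH(p)$. Choose an invariant measure $\nu$ with $\nu_T = p^T$ for all $T \in \cT$, and $\epsilon > 0$, so that $\ks(\nu) + 4 \epsilon < h$. As $\nu \neq p^G$, there is a finite $K$ with $|K| \geq 2$ and $\nu_K \neq p^K$. Every member of $\cT$ is then $K$-free.

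In Proposition \ref{prop:frame} we have $\bP(f = i) \leq \min(p_i, 1 - \bP(R))$ for each letter $i$. Since $\sH(p) < \infty$, it follows that $\sH(f) \to 0$ as $\bP(R) \to 1$. So we can arrange that
$$\sH(f) < \epsilon, \qquad \bP(R) > 1 - \epsilon, \qquad \bP(R) \sH(p) > h.$$
The factor $(Y, \bP)$ generated by $f$ has entropy less than $\epsilon$, and it is isomorphic to a Bernoulli shift by Theorem \ref{thm:amenfacts}(ii). By Theorem \ref{thm:amenfacts}(iii),
$$X \cong Z \times B(h - \ks(Z)) \qquad \text{with} \qquad \ks(Z) < \min(\epsilon, \bP(C) \log 2).$$
The action $Y \times Z$ is free and ergodic, and its entropy relative to $Y$ is $\ks(Z)$. So Theorem \ref{thm:rok}(ii) gives a function $\zeta : C \times Z \to \F_2$ which together with $\Borel(Y)$ generates $Y \times Z$.

Apply Lemma \ref{lem:tile} to $Y$ with $\varphi(F) = \sH(\nu_F)$, and put $F'(y) = \{g \in F(y) : yg \in R\}$. Given a Borel set $D' \subseteq D$, let $X'$ be the extension of $Y \times Z$ generated by two conditionally independent fields. The first is a parity field for $\zeta$. The second is a field on $D \times Z$, whose law over $y$ is $p^{F'(y)}$ if $y \in D'$ and $\nu_{F'(y)}$ if $y \in D \setminus D'$. Let $a$ be the filling of $f$ on $X'$ which carries the first field and displays the label of the second field at $y$ on the set $y F'(y)$.

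The name of $a$ determines $f$, then $\zeta$, then the point of $Y \times Z$, and finally both fields. So $a$ generates $X'$. Next let $T \in \cT$ and condition on $Y \times Z$. For a point $xg$ lying over $y \in D$, the coordinates of its label which appear in $a_T(x)$ are those in $F'(y) \cap g^{-1} T$. Since $\nu$ is invariant, these are independent with law $p$, whether or not $y \in D'$. Different labels are conditionally independent. So ($\dagger$) and Proposition \ref{prop:frame}(iii) show that $a_T$ has law $p^T$.

It remains to choose $D'$ so that $X' \cong X$. Let $t(D')$ be the total mean entropy of the two fields. The parity field contributes $(|K| - 1) \bP(C) \log 2 < \epsilon$, so
$$t(\varnothing) < \ks(\nu) + 2 \epsilon < h - 2 \epsilon, \qquad t(D) \geq \bP(R) \sH(p) > h.$$
The difference $t(D') - t(\varnothing)$ is a finite non-atomic measure in $D'$. Hence there is $D'$ with $t(D') = h - \ks(Y) - \ks(Z)$. For this choice, Lemma \ref{lem:field} and Theorem \ref{thm:bern}(i) give
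\begin{equation*}
X' \cong Z \times Y \times B(t(D')) \cong Z \times B(h - \ks(Z)) \cong X. \qedhere
\end{equation*}
\end{proof}

To describe when the threshold vanishes, set $m(F) = \max \{|gT \cap F| : g \in G, \ T \in \cT\}$ and let $d(\cT) = \bar{m}$. For a single set this is its upper Banach density. It is zero for the family of all $k$-element sets.

\begin{prop} \label{prop:density}
We have $\theta(\cT, p) \geq d(\cT) \sH(p)$. If $p$ is finite and $d(\cT) = 0$, then $\theta(\cT, p) = 0$.
\end{prop}

\begin{proof}
Each $\nu$ in the definition of $\theta$ satisfies $\sH(\nu_F) \geq m(F) \sH(p)$, which gives the inequality.

For the second claim, fix $0 < s < 1$. Let $F$ be finite and non-empty, and write $n = |F|$ and $m = m(F) \geq 1$. The requirement that a measure on $A^F$ have marginal $p^V$ on each $m$-element set $V$ consists of $\binom{n}{m} |A|^m$ linear equations. By Carath\'eodory's theorem, it is met by a probability measure $\lambda_F$ with at most $2 \binom{n}{m} |A|^m$ atoms. As $\binom{n}{m} \leq (1 + s)^n s^{-m}$, we get
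$$\sH(\lambda_F) \leq s |F| + m(F) \log(2 |A| / s).$$
Apply Lemma \ref{lem:tile} to $Y = B(s)$ with $\varphi = m$, and label the sets $y F(y)$ independently with the laws $\lambda_{F(y)}$. The resulting process has law $p^T$ on every $T \in \cT$. By Lemma \ref{lem:field}, its entropy is at most $2s + \epsilon \log(2 |A| / s)$. Let $\epsilon \to 0$ and then $s \to 0$.
\end{proof}

The lower bound is attained for $n\Z \subseteq \Z$. Repeating each letter of an independent sequence $n$ times, with a random phase, shows that $\theta(\{n\Z\}, p) = \sH(p) / n$.

\section{Pairwise independence} \label{sec:pair}

Without a direct factor we cannot make the contents of the cells independent of all the other letters. We will instead keep the resulting correlations small and then cancel them by an iteration. In this section $A = \{0, \ldots, m\}$.

For a letter or an $A$-valued function $a$, put $\hat{a} = (1_{a = i} - p_i)_{i=1}^m$. For $\phi, \psi \in L^2(X; \R^m)$, define a matrix-valued function on $G$ by
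$$[\phi, \psi](g) = \int \phi(x) \, \psi(xg)^\top \, d\mu(x) \quad (g \neq 1_G), \qquad [\phi, \psi](1_G) = 0.$$
A function $a$ with distribution $p$ has pairwise independent translates exactly when $[\hat{a}, \hat{a}] = 0$. For a matrix-valued function $c$ on $G$, let $|c|_2$ be the $\ell^2$-norm of all its entries, and let $|c|_\op$ be the norm of the block matrix $(c(g^{-1} h))_{g, h}$ on $\ell^2(G; \R^m)$. Finally, let $\|\phi\|_*$ be the least constant such that
$$\Big\| \sum_{g} \langle w(g), \phi(xg) \rangle \Big\|_{L^2(\mu)} \leq \|\phi\|_* \cdot \|w\|_{\ell^2}$$
for all finitely supported $w : G \to \R^m$. It follows directly from the definitions that
\begin{equation} \label{eqn:norms}
|[\phi, \psi]|_2 \leq \|\phi\|_2 \|\psi\|_*, \qquad |[\phi, \psi]|_\op \leq 2 \|\phi\|_* \|\psi\|_*, \qquad \|\phi\|_2 \leq \sqrt{m} \|\phi\|_*,
\end{equation}
and that $\|\phi\|_* \leq \|\phi\|_2$ when $[\phi, \phi] = 0$. The operation $c^\dagger(g) = c(g^{-1})^\top$ preserves both norms of $c$ and takes $[\phi, \psi]$ to $[\psi, \phi]$.

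Define $\pi : \R^m \to A$ by letting $\pi(\gamma)$ be the least $i$ with $\gamma_i > s_i$, or $0$ if there is none. Choose the numbers $s_i$ so that $\pi(\gamma)$ has law $p$ when $\gamma$ is a standard Gaussian vector. The matrix $J = \mathbb{E} [\gamma \, \widehat{\pi(\gamma)}{}^\top]$ is triangular with positive diagonal, so it is invertible.

\begin{lem} \label{lem:correct}
Let $\sigma : G \to (0, 1]$ be constant outside a finite set. There is $\delta > 0$, depending only on $\sigma$ and $p$, with the following property. Suppose that an action $G \acts (X, \mu)$ is equipped with:
\begin{enumerate}
\item[\rm (a)] an invariant $\sigma$-algebra $\cH$ and a set $S \in \cH$ with $\mu\{x \in S : xg \in S\} = \sigma(g)$ for all $g$;
\item[\rm (b)] a function $(\gamma, y_1, y_2, \ldots)$ which is Bernoulli over $\cH$ and has independent components, with $\gamma$ standard Gaussian in $\R^m$ and each $y_j$ uniform in $[0, 1]$;
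\item[\rm (c)] a function $a^\circ$ with distribution $p$ and pairwise independent translates, which equals $\pi(\gamma)$ on $S$ and is $\cH$-measurable outside $S$.
\end{enumerate}
Let $a_0$ have distribution $p$, agree with $a^\circ$ on $S$, and satisfy $\|\hat{a}_0 - \hat{a}^\circ\|_* \leq \delta$. Then some function with distribution $p$ and pairwise independent translates agrees with $a_0$ outside $S$.
\end{lem}

No assumption is made on how $a_0$ depends on $\gamma$ and the $y_j$ outside $S$.

\begin{proof}
The constants implicit in $\lesssim$ depend only on $\sigma$ and $p$. Let $t > 0$ be small in terms of these constants, and put $\delta = t^6$ and $\epsilon_n = t^4 4^{-n}$. Write $v = \hat{a}^\circ$ and $e = \hat{a}_0 - v$, so that $\|v\|_* \leq 1$ and $\|e\|_* \leq t^6$.

We construct functions $a_n$ with distribution $p$ which agree with $a_0$ outside $S$. The difference $d_n = \hat{a}_n - \hat{a}_0$ will be measurable with respect to an invariant $\sigma$-algebra $\cH_n$ generated by $\cH$, $\gamma$, and finitely many $y_j$. Writing $\Gamma_n = [\hat{a}_n, \hat{a}_n]$, we will have
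\begin{equation} \label{eqn:induct}
|\Gamma_n|_2 \leq t \epsilon_n, \qquad |\Gamma_n|_\op \leq t \sqrt{\epsilon_n}, \qquad \|d_n\|_* \leq t^{3/2} (1 - 2^{-n}).
\end{equation}
For $n = 0$ this follows from \eqref{eqn:norms}, because $[v, v] = 0$ makes both norms of $\Gamma_0$ at most a constant times $t^6$. Suppose that $a_n$ has been constructed.

\emph{A linear correction.} Define
$$c(g) = - \frac{\Gamma_n(g) J^{-1}}{2 \sigma(g)}, \qquad U(x) = \sum_g c(g) \gamma(xg).$$
Since $1 / \sigma$ is the sum of a constant and a finitely supported function, we have $|c|_2 \lesssim t \epsilon_n$ and $|c|_\op \lesssim t \sqrt{\epsilon_n}$. The vector $U$ is Gaussian. Conditioning on $\cH$, we find
$$\|U\|_2 \leq \|U\|_4 \lesssim t \epsilon_n, \qquad \|1_S U\|_* \leq |c|_\op \lesssim t \sqrt{\epsilon_n}.$$
By (c), only those $x$ with $x, xg \in S$ contribute to $[1_S U, v](g)$, and so
\begin{equation} \label{eqn:cancel}
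[1_S U, v](g) = \sigma(g) c(g) J = - \Gamma_n(g) / 2.
\end{equation}

\emph{Truncation.} Put $\kappa = \min_i p_i / m$, and let $\tau : \R^m \to \R^m$ apply $s \mapsto \kappa \sin(s / \kappa)$ to each coordinate. Every value of $\tau$ is the mean of $\hat{a}$ for a unique law of a random letter $a$. Set
$$r = 1_S \cdot \big( \epsilon_n \tau(U / \epsilon_n) - U \big).$$
Since $|\tau(s) - s| \lesssim |s|^2$, we have $\|r\|_2 \lesssim \|U\|_4^2 / \epsilon_n \lesssim t^2 \epsilon_n$.

To bound $\|r\|_*$, fix a finitely supported $w$ and condition on $\cH$. The sum $\Phi = \sum_g \langle w(g), r(xg) \rangle$ is an odd function of the Gaussian vectors $\gamma(xh)$, so it has mean zero. Its gradient with respect to $\gamma(xh)$ is
$$\sum_g c(g^{-1} h)^\top \, 1_S(xg) \big( \tau'(U(xg) / \epsilon_n) - I \big) w(g).$$
As $\|\tau'(s) - I\| \lesssim |s|$, the Gaussian Poincar\'e inequality $\mathrm{Var}(\Phi) \leq \mathbb{E} |\nabla \Phi|^2$ gives
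$$\|r\|_* \lesssim |c|_\op \cdot \|U\|_2 / \epsilon_n \lesssim t^2 \sqrt{\epsilon_n}.$$

\emph{Resampling.} Take a function $y_j$ which is not used in $\cH_n$. At each $x \in S$, use $y_j(x)$ to keep the letter $a_n(x)$ with probability $1 - \epsilon_n$, and otherwise to draw a new letter $a$ for which $\hat{a}$ has mean $\tau(U(x) / \epsilon_n)$. Call the result $a_{n+1}$. Since $1_S \hat{a}_n = 1_S v + d_n$ is $\cH_n$-measurable, the conditional expectation of $\hat{a}_{n+1} - \hat{a}_n$ given $\cH_n$ is
$$\Delta = 1_S U + r - \epsilon_n (1_S v + d_n).$$
Each term has mean zero, so $a_{n+1}$ has distribution $p$. By (b) and (c), $[1_S v, v] = [1_S v, 1_S v] = 0$. The estimates above therefore give $\|\Delta\|_2 \lesssim \epsilon_n$ and $\|\Delta\|_* \lesssim \sqrt{\epsilon_n}$.

Put $N_j = \hat{a}_{n+1} - \hat{a}_n - \Delta$, where the subscript records the choice of $y_j$. Given $\cH_n$, the vectors $N_j(xg)$, for all unused $j$ and all $g \in G$, are independent and centered. Hence $[N_j, N_j] = 0$, $\|N_j\|_* \leq \|N_j\|_2 \lesssim \sqrt{\epsilon_n}$, and $[N_j, \psi] = 0$ for all $\cH_n$-measurable $\psi$. Moreover $\sum_j |[N_j, e]|_2^2 < \infty$ by Bessel's inequality. We choose $j$ so that $|[N_j, e]|_2 \leq t^2 \epsilon_n$.

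\emph{The new error.} Expand $\Gamma_{n+1}$ using $\hat{a}_{n+1} = \hat{a}_n + \Delta + N_j$ and $\hat{a}_n = v + e + d_n$. Since $\Gamma_n = \Gamma_n^\dagger$, equation \eqref{eqn:cancel} cancels $\Gamma_n$. We are left with $\Gamma_{n+1} = \Lambda + \Lambda^\dagger$, where
$$\Lambda = [r, v] - \epsilon_n [d_n, v] + [\Delta, \, e + d_n + \Delta / 2] + [N_j, e].$$
Here $\|e + d_n + \Delta / 2\|_* \lesssim t^{3/2}$. So \eqref{eqn:norms} yields
$$|\Gamma_{n+1}|_2 \lesssim t^{3/2} \epsilon_n, \qquad |\Gamma_{n+1}|_\op \lesssim t^{3/2} \sqrt{\epsilon_n}.$$
Also $\|d_{n+1} - d_n\|_* \lesssim \sqrt{\epsilon_n} = t^2 2^{-n}$. For small $t$ these bounds imply \eqref{eqn:induct} for $n + 1$.

Finally, $\mu\{a_{n+1} \neq a_n\} \leq \epsilon_n$, so the $a_n$ converge almost everywhere to a function $a$. It has distribution $p$, and $[\hat{a}, \hat{a}](g) = \lim_n \Gamma_n(g) = 0$ for all $g$.
\end{proof}

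\begin{proof}[Proof of Theorem \ref{intro:pair}]
For amenable $G$, apply Theorem \ref{intro:amen} and Proposition \ref{prop:density} to the family of two-element sets. So let $G$ be non-amenable. Put $h = \rh(X, \mu)$, and assume without loss of generality that $\epsilon < \sH(p) - h$.

We first fix the constants, which depend only on laws. Choose $0 < \rho < 1/2$ with $2 \rho \sH(p) < \epsilon$. We will use a frame $f$ with $|K| = 3$ and $\mu(R) > 1 - \rho$, together with a set $D$ of measure $\rho$ whose indicator is Bernoulli over $\salg(f)$. Put $S = R \cap D$ and $R' = R \setminus D$, so that
$$\mu(R') \sH(p) > \sH(p) - \epsilon > h.$$
For $g \neq 1_G$ we have $\mu\{x \in S : xg \in S\} = \rho^2 \mu(R \cap R g^{-1})$. This is positive because $\mu(R) > 1/2$, and it is constant outside a finite set by Proposition \ref{prop:frame}(i). Let $\delta$ be given by Lemma \ref{lem:correct}, and fix $0 < \eta < \min(h, \mu(C), \delta^2 / 3)$.

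By Theorem \ref{thm:rok}(iii) there is a Bernoulli function $\beta_0$ on $X$ with $0 < \sH(\beta_0) < \eta / 10$. Put $\cG_0 = \salg(\beta_0)$. By Theorem \ref{thm:bern}(ii), we can realize within $\cG_0$, with jointly independent names, the frame $f$, the set $D$, functions $\gamma, y_1, y_2, \ldots$ as in Lemma \ref{lem:correct}, and a fair $\{0, 1\}$-valued Bernoulli function $c^\circ$. Put $\cF = \salg(f, 1_D)$, and choose $\ell$ and $E \in \cF$ with $\mu(E) \ell \log 2 = \mu(R') \sH(p)$.

Next we write most of the information of $X$ on $R'$. Theorem \ref{thm:rok}(ii) gives $\xi_1 : E \to \F_2^\ell$ with $\cG_0 \vee \salg(\xi_1) = \Borel(X)$. For $0 \leq s \leq 1$ put $\xi_s = 1_{E_s} \xi_1$, where the sets $E_s \subseteq E$ are increasing, lie in $\cF$, and have measure $s \mu(E)$. By Theorem \ref{thm:rok}(i), the function $s \mapsto \rh(X, \mu \given \cG_0 \vee \salg(\xi_s))$ is continuous and is positive at $0$. It vanishes at $1$. So there is $\xi = \xi_s$ such that $\cG = \cG_0 \vee \salg(\xi)$ satisfies
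$$0 < \rh(X, \mu \given \cG) < \eta / 10.$$
By Theorem \ref{thm:rok}(iii) there is a non-constant $\beta_1$ which is Bernoulli over $\cG$. By Theorem \ref{thm:rok}(ii) there is a partition $\beta_2$ with $\cG \vee \salg(\beta_2) = \Borel(X)$. Both can be taken to have Shannon entropy less than $\eta / 10$.

Let $\omega$ be a $\salg(\beta_1)$-measurable Bernoulli function which is uniform on $\F_2^\ell$. Then $b = \xi + \omega$ is a uniform field on $E$ over $\cG_0$. Recode it over $\cF$ as a $p$-field $b'$ on $R'$. The recoding depends only on $\cF$, so $b'$ is also a $p$-field over $\cG_0$. Let $a^\circ$ be the filling which equals $b'$ on $R'$, $\pi(\gamma)$ on $S$, and $c^\circ$ on $CK$. Two-element sets are $K$-free, so by Proposition \ref{prop:frame}(iii) the function $a^\circ$ has distribution $p$ and pairwise independent translates. Thus (a), (b), and (c) of Lemma \ref{lem:correct} hold with $\cH = \cF \vee \salg(b', c^\circ)$.

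We store the remaining information in the cells. Choose $C' \subseteq C$ in $\salg(f)$ with $\mu(C') = \eta$. As $3 \eta / 10 < \eta \log 2$, Theorem \ref{thm:rok}(ii) gives $\zeta : C' \to \F_2$ such that $\beta_0$, $\beta_1$, and $\beta_2$ are measurable with respect to $\salg(f, \zeta)$. This $\sigma$-algebra equals $\cG_0 \vee \salg(\zeta)$, so
$$\rh(X, \mu \given \salg(f, \zeta)) \geq h - \eta / 10 - \eta \log 2 > 0.$$
By Theorems \ref{thm:rok}(iii) and \ref{thm:bern}(ii), there is a parity field for $\zeta$ over $\salg(f, \zeta)$. Let $a_0$ be the filling which carries it and agrees with $a^\circ$ outside $C'K$. By ($\dagger$) and the choice of $c^\circ$, each of the functions $1_{C'K} (a_0 - \frac{1}{2})$ and $1_{C'K} (a^\circ - \frac{1}{2})$ has mean zero and orthogonal translates. Each has $L^2$-norm $\sqrt{3 \eta} / 2$. Hence $a_0$ has distribution $p$ and $\|\hat{a}_0 - \hat{a}^\circ\|_* \leq \sqrt{3 \eta} < \delta$.

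Lemma \ref{lem:correct} now gives a filling $a$ with distribution $p$ and pairwise independent translates which agrees with $a_0$ outside $S$. Its name determines $f$, then $\zeta$, and then $\beta_0$, $\beta_1$, and $\beta_2$. From $\beta_0$ we locate $R'$, so we recover $b'$ and $b$. From $\beta_1$ we recover $\omega$, and hence $\xi$. So $a$ is generating. Finally, $a = b'$ on $R'$, so for every non-empty finite $T \subseteq G$
\begin{equation*}
\sH(a_T) \geq \sH(a_T \given \cF) \geq |T| \cdot \mu(R') \sH(p) > |T| \cdot (\sH(p) - \epsilon). \qedhere
\end{equation*}
\end{proof}

\end{document}
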